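\documentclass[10pt]{article}
\usepackage[a4paper,margin=.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\chr}{char}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}:}
\newcommand{\heading}[1]{\bigskip\noindent\textbf{#1}\par\nopagebreak}

\begin{document}

\title{Multiplicative preprojective algebras for all quivers and parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
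\maketitle

\begin{abstract}
We determine when a multiplicative preprojective algebra $\Lambda^q(Q)$ is isomorphic, or Morita equivalent, to a deformed preprojective algebra $\Pi^\lambda(Q')$, for all connected quivers, all parameters and all fields. Kaplan treated the case where $Q=Q'$ is Dynkin, $q=1$ and $\lambda=0$.

If either quiver is not Dynkin, the algebras are never Morita equivalent, over any non-zero commutative ring. This confirms an expectation of Kaplan. For a Dynkin quiver, each algebra is Morita equivalent to the undeformed algebra of the same kind attached to the root subsystem on which the parameter is trivial. The comparison is therefore governed by the bad primes of that subsystem. As a consequence, both implications in a question of Kaplan about non-trivial parameters fail.
\end{abstract}

\section{Introduction}

Let $k$ be a field and $Q$ a finite quiver. Two families of algebras are built on the double of $Q$. The deformed preprojective algebras $\Pi_k^\lambda(Q)$, with $\lambda\in k^{Q_0}$, are due to Crawley-Boevey and Holland \cite{CBH}. The multiplicative preprojective algebras $\Lambda_k^q(Q)$, with $q\in(k^\times)^{Q_0}$, are due to Crawley-Boevey and Shaw \cite{CBS}. Their moduli spaces of modules are the additive and multiplicative quiver varieties. We omit the superscript when $\lambda=0$ or $q=1$, and Dynkin always means of type ADE.

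Shaw \cite{Shaw} found that $\Lambda_k(D_4)\not\cong\Pi_k(D_4)$ in characteristic 2, while Crawley-Boevey \cite{CB13} proved that $\Lambda_{\mathbb C}(Q)\cong\Pi_{\mathbb C}(Q)$ for every Dynkin quiver. Kaplan completed this picture.

\begin{defn}
The \emph{bad} primes are $2$ for $D_n$; $2,3$ for $E_6$ and $E_7$; and $2,3,5$ for $E_8$. Type A has none. A characteristic is \emph{good} for a disjoint union of Dynkin diagrams if it is not a bad prime of any component.
\end{defn}

\begin{thm}[{\cite[Theorem 1.2 and Section 5]{Kap}}]\label{thm:kaplan}
Let $Q$ be Dynkin and $R$ a commutative ring. Then $\Lambda_R(Q)\cong\Pi_R(Q)$ if and only if the bad primes of $Q$ are invertible in $R$. In that case there is an isomorphism fixing the vertices.
\end{thm}

Kaplan asks whether the same criterion holds for other parameters, and he expects that no isomorphism exists outside Dynkin type \cite[Section 1]{Kap}. Both problems are part of the following one.
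\begin{itemize}
\item[] \textbf{For which quivers, fields and parameters is $\Lambda^q_k(Q)\cong\Pi^\lambda_k(Q')$?}
\end{itemize}

For $\alpha\in\ZZ^{Q_0}$ put $q^\alpha=\prod_v q_v^{\alpha_v}$ and $\lambda\cdot\alpha=\sum_v\lambda_v\alpha_v$, and call $|\alpha|=\sum_v\alpha_v$ the \emph{height} of $\alpha$. When the quiver is Dynkin with root system $\Phi$, a parameter cuts out a root subsystem
\[
\Phi_q=\{\alpha\in\Phi: q^\alpha=1\},\qquad \Phi_\lambda=\{\alpha\in\Phi:\lambda\cdot\alpha=0\}.
\]
Let $\Delta_q$ and $\Delta_\lambda$ be the bases of these subsystems consisting of positive roots. Let $\Gamma_q$ and $\Gamma_\lambda$ be their Dynkin diagrams, which may be disconnected or empty. Each vertex of these diagrams is a root, and so has a height.

\begin{thm}\label{thm:main}
Let $k$ be a field, let $Q,Q'$ be connected quivers, and let $q\in(k^\times)^{Q_0}$ and $\lambda\in k^{Q'_0}$.
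\begin{itemize}
\item[(1)] $\Lambda^q_k(Q)$ and $\Pi^\lambda_k(Q')$ are Morita equivalent if and only if $Q$ and $Q'$ are Dynkin, $\Gamma_q\cong\Gamma_\lambda$, and $\chr(k)$ is good for $\Gamma_q$.
\item[(2)] They are isomorphic if and only if, in addition, some isomorphism $\Gamma_q\cong\Gamma_\lambda$ preserves heights.
\item[(3)] For $Q=Q'$, there is an isomorphism fixing the vertices if and only if $Q$ is Dynkin, $\Phi_q=\Phi_\lambda$, and $\chr(k)$ is good for $\Gamma_q$.
\end{itemize}
\end{thm}

The non-Dynkin part holds over any base.

\begin{thm}\label{thm:nondynkin}
Let $R$ be a non-zero commutative ring and let $Q,Q'$ be connected quivers, not both Dynkin. For all $q\in(R^\times)^{Q_0}$ and $\lambda\in R^{Q'_0}$, the $R$-algebras $\Lambda^q_R(Q)$ and $\Pi^\lambda_R(Q')$ are not Morita equivalent.
\end{thm}

In particular, for any connected $Q$ and any $R\ne0$, we have $\Lambda_R(Q)\cong\Pi_R(Q)$ exactly when $Q$ is Dynkin and its bad primes are invertible in $R$. For trivial parameters, Kaplan outlined an approach to extended Dynkin quivers and to quivers containing a cycle. He also records an assertion of Etg\"u and Lekili \cite{EL} that the representation varieties differ.

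One should not expect a local obstruction: in characteristic zero, multiplicative quiver varieties are formally locally isomorphic to additive ones \cite{KS}. Our obstruction concerns affine lines of modules. A module over $\Pi^\lambda$ moves along such lines when only the starred arrows vary, as in \cite{CB01}. We show that the Yoneda pairing vanishes between the direction of a line of $\Lambda^q$-modules and any direction in which the line moves, and that this fails for $\Pi^\lambda$. The argument is modelled on the fact that the symplectic form of a character variety comes from $K_2$ \cite{FG}; see \cite{Su} for the related log Calabi--Yau geometry.

The Dynkin part follows from a structure theorem. For $\Delta=\{\beta_i\}_{i\in I}$ and an algebra $B$ with a complete set of orthogonal idempotents $(f_i)_{i\in I}$, put
\[
\Mat_\Delta(B)=\bigoplus_{i,j\in I}\Mat_{|\beta_i|\times|\beta_j|}(f_iBf_j).
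\]
This algebra is Morita equivalent to $B$. Assign $(\beta_i)_v$ of the rows of the $i$-th block to the vertex $v$. This defines diagonal idempotents $e_v\in\Mat_\Delta(B)$ for $v\in Q_0$.

\begin{thm}\label{thm:structure}
Let $Q$ be Dynkin and $k$ any field. For any orientations of $\Gamma_q$ and $\Gamma_\lambda$ there are isomorphisms preserving each $e_v$,
\[
\Lambda_k^q(Q)\cong\Mat_{\Delta_q}\bigl(\Lambda_k(\Gamma_q)\bigr),\qquad
\Pi_k^\lambda(Q)\cong\Mat_{\Delta_\lambda}\bigl(\Pi_k(\Gamma_\lambda)\bigr).
\]
\end{thm}

In characteristic zero the additive Morita equivalence is \cite[Theorem 7.3]{CBH}, where reflection functors lead to a subquiver of $Q$. This cannot work in general, since $\Gamma_q$ need not be a subdiagram of $Q$, nor need $\Gamma_\lambda$ in bad characteristic. We use instead a noncommutative form of the slice argument of \cite{CB03}, in the spirit of the local models of \cite{BGV,KS}. The additional point is that a trace or a determinant identifies the local relation in every characteristic.

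\heading{Open questions}
The following problems are not settled here.
\begin{itemize}
\item[(1)] Does Theorem \ref{thm:nondynkin} hold for derived equivalences?
\item[(2)] What is the criterion for Dynkin quivers with non-trivial parameters over rings that are not fields?
\end{itemize}

\heading{Dependence on the literature}
Besides standard algebra, Theorems \ref{thm:nondynkin} and \ref{thm:structure} use only the facts (F1)--(F4) of Section \ref{sec:background} and the Dieudonn\'e determinant. Theorem \ref{thm:main} also uses Theorem \ref{thm:kaplan}. Our own arguments need no computer.

\heading{Organization of the paper}
Section \ref{sec:background} collects definitions and quoted results. Section \ref{sec:correct} puts relations into a normal form. Section \ref{sec:lines} develops the obstruction and proves Theorem \ref{thm:nondynkin}. Section \ref{sec:construct} proves Theorems \ref{thm:structure} and \ref{thm:main}. Section \ref{sec:applications} answers Kaplan's question and treats Ginzburg dg-algebras.

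\section{Background}\label{sec:background}

Quivers are finite and may have loops and multiple arrows. Paths compose from left to right, modules are right modules, and homomorphisms and Morita equivalences are linear over the base ring. The double $\overline Q$ has an involution $a\mapsto a^*$ on its arrows. Put $\epsilon(a)=1$ and $\epsilon(a^*)=-1$ for $a\in Q_1$.

\begin{defn}
Let $R$ be a commutative ring. Let $L_Q$ be obtained from $R\overline Q$ by inverting $1+aa^*$ for all $a\in\overline Q_1$. Fix an order on $\overline Q_1$ and put
\[
r_Q=\sum_{a\in\overline Q_1}\epsilon(a)aa^*,\qquad m_Q=\prod_{a\in\overline Q_1}(1+aa^*)^{\epsilon(a)}.
\]
Identifying $\lambda$ with $\sum\lambda_ve_v$ and $q$ with $\sum q_ve_v$, define $\Pi_R^\lambda(Q)=R\overline Q/(r_Q-\lambda)$ and $\Lambda^q_R(Q)=L_Q/(m_Q-q)$.
\end{defn}

The order and the orientation do not matter up to isomorphism fixing the vertices \cite[Theorem 1.4]{CBS}. Both algebras are isomorphic to their opposites, so results quoted for left modules apply. Killing the vertices and arrows outside a subquiver gives a surjection onto the corresponding algebra of the subquiver. Every connected non-Dynkin quiver has an extended Dynkin subquiver, where the one-loop quiver counts as extended Dynkin. We write $\delta$ for its minimal positive imaginary root.

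Let $1_v\in\ZZ^{Q_0}$ be the coordinate vector at $v$, and put
\[
(\alpha,\beta)=2\sum_{v}\alpha_v\beta_v-\sum_{a\in\overline Q_1}\alpha_{s(a)}\beta_{t(a)}.
\]
For a loop-free vertex $v$, put $s_v\alpha=\alpha-(\alpha,1_v)1_v$.

Now work over a field $k$. To treat both families together, let $A$ be $\Pi^\lambda_k(Q)$ or $\Lambda^q_k(Q)$, with defining relation
\[
\varrho=r_Q-\lambda\qquad\text{or}\qquad\varrho=q^{-1}m_Q-1.
\]
Call $\alpha$ \emph{admissible} if $\lambda\cdot\alpha=0$, respectively $q^\alpha=1$.

A \emph{tuple of size $\alpha$} is a family $x=(x_a)_{a\in\overline Q_1}$ of $\alpha_{s(a)}\times\alpha_{t(a)}$ matrices, viewed as blocks of $|\alpha|\times|\alpha|$ matrices acting on row vectors. In the multiplicative case we require each $1+x_ax_{a^*}$ to be invertible. Finite-dimensional $A$-modules are given by the tuples over $k$ with $\varrho(x)=0$. The identities $\tr XY=\tr YX$ and $\det(1+XY)=\det(1+YX)$ show that their dimension vectors are admissible. They also show that any tuple of admissible size over a commutative $k$-algebra satisfies
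\begin{equation}\label{eq:trdet}
\tr\varrho(x)=0,\qquad\text{respectively}\qquad\det(1+\varrho(x))=1.
\end{equation}

We use the following results.
\begin{itemize}
\item[(F1)] For $A$-modules $M,N$ of dimension vectors $\alpha,\beta$,
\[
\dim\Ext^1_A(M,N)=\dim\Hom_A(M,N)+\dim\Hom_A(N,M)-(\alpha,\beta).
\]
See \cite[Theorem 1.6]{CBS} and \cite[Section 2.2]{CBK}.
\item[(F2)] Let $v$ be loop-free with $1_v$ not admissible. Define new parameters by $(s_vq)^\alpha=q^{s_v\alpha}$ and $(s_v\lambda)\cdot\alpha=\lambda\cdot s_v\alpha$. There is an equivalence from $A$-modules to modules over the algebra of the same kind with the new parameter, and it acts on dimension vectors as $s_v$. See \cite[Theorem 1.7]{CBS}, \cite[Theorem 5.1]{CBH} and \cite[Theorem 1.2]{CBK}.
\item[(F3)] If $Q$ is Dynkin then $A$ is finite-dimensional. For $\Lambda^q$ this is \cite[Theorem 3.1.1]{Shaw}. For $\Pi^\lambda$, the associated graded algebra is a quotient of $\Pi_k(Q)$ \cite[Lemma 2.3]{CBH}.
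\item[(F4)] Let $k$ be algebraically closed, of any characteristic, and put $g(\alpha)=1-\frac12(\alpha,\alpha)$. Let $\alpha$ be an admissible positive root with $g(\alpha)>\sum g(\beta_j)$ for every decomposition of $\alpha$ into two or more admissible positive roots $\beta_j$. Then $\Pi_k^\lambda(Q)$ has a simple module of dimension vector $\alpha$ \cite[Theorem 1.2]{CB01}.
\end{itemize}

For modules $M,N$ given by tuples $x,y$, there is a complex
\[
C^0=\bigoplus_v\Hom_k(M_v,N_v)\xrightarrow{d^0}C^1=\bigoplus_{a\in\overline Q_1}\Hom_k(M_{s(a)},N_{t(a)})\xrightarrow{d^1}C^2=\bigoplus_v\Hom_k(M_v,N_v),
\]
denoted $C^\bullet(M,N)$. Here $(d^0\phi)_a=x_a\phi-\phi y_a$, and $d^1\xi$ is the upper right block of $\varrho\left(\begin{smallmatrix}x&\xi\\0&y\end{smallmatrix}\right)$. Writing extensions as block triangular tuples gives $H^0=\Hom_A(M,N)$ and $H^1=\Ext_A^1(M,N)$.

\begin{lem}\label{lem:image}
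If $M$ and $N$ are non-isomorphic simple modules, then $d^1$ is surjective. If $M=N$ and $\End_A(M)=k$, then $\im d^1$ is the trace-zero subspace of $C^2$.
\end{lem}

\begin{proof}
The complex has Euler characteristic $(\alpha,\beta)$, so by (F1) the cokernel of $d^1$ has dimension $\dim\Hom_A(N,M)$. This gives the first claim. For $M=N$ we have $\varrho(x+\varepsilon\xi)=\varepsilon\,d^1\xi$ over $k[\varepsilon]/(\varepsilon^2)$, so $\tr d^1\xi=0$ by \eqref{eq:trdet}. Thus $\im d^1$ lies in the trace-zero subspace, and both have codimension one.
\end{proof}

\section{Correcting relations}\label{sec:correct}

Let $\Gamma$ be a quiver and let $T$ be the completion of $k\overline\Gamma$ with respect to path length, with vertex idempotents $f_i$. Write $T_{\ge d}$ for the closed span of the paths of length at least $d$. Automorphisms of $T$ are required to be continuous, to fix each $f_i$ and to preserve $T_{\ge1}$.

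\begin{defn}
A \emph{test tuple} is a tuple $X$ for $\overline\Gamma$, of any size, with entries in $zk[[z]]$. An element $u\in\bigoplus_if_iT_{\ge2}f_i$ is \emph{additive} if $\tr u(X)=0$ for all test tuples. It is \emph{multiplicative} if $\det(1+u(X))=1$ for all test tuples.
\end{defn}

The element $r_\Gamma$ is additive and $m_\Gamma-1$ is multiplicative. Both have quadratic part $r_\Gamma$. Automorphisms preserve both properties, because they induce substitutions of test tuples.

\begin{lem}\label{lem:cyclic}
Let $g$ be a linear combination of cycles of length $d\ge1$, with $\tr g(X)=0$ for every tuple $X$ over $k$. Then $g=\sum_{b\in\overline\Gamma_1}[b,g_b]$ with $g_b\in f_{t(b)}Tf_{s(b)}$ homogeneous of degree $d-1$.
\end{lem}

\begin{proof}
Write a cycle $w$ of length $d$ as a power of a cycle $b_1\cdots b_l$ that is not itself a proper power. Take the representation with basis $(y_j)_{j\in\ZZ/l}$, where $y_j$ lies at $s(b_j)$, $y_jb_j=y_{j+1}$, and all other arrows kill $y_j$. On it, a cycle of length $d$ has trace $1$ if it is one of the $l$ distinct rotations of $w$, and trace $0$ otherwise. So the coefficients of $g$ sum to zero on each rotation class. Hence $g$ is a combination of differences $bw'-w'b$ between a cycle and its rotation by one arrow.
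\end{proof}

The next proof is the successive approximation familiar from the noncommutative Darboux theorem \cite{Gin} and from symplectic expansions of surface groups \cite{Mas}. It involves no division.

\begin{prop}\label{prop:darboux}
Suppose that $u$ and $u'$ are both additive or both multiplicative, and that both have quadratic part $r_\Gamma$. Then an automorphism of $T$ sends $u$ to $u'$.
\end{prop}

\begin{proof}
Suppose $u'\equiv u+g$ modulo $T_{\ge d+1}$, with $g$ homogeneous of degree $d\ge3$. For a tuple $X$ over $k$ we have, modulo $z^{d+1}$,
\[
\tr u'(zX)\equiv\tr u(zX)+z^d\tr g(X),\qquad
\det(1+u'(zX))\equiv\det(1+u(zX))\,(1+z^d\tr g(X)).
\]
In either case $\tr g(X)=0$, so $g=\sum[b,g_b]$ by Lemma \ref{lem:cyclic}.

Define an automorphism by $\sigma(b^*)=b^*+\epsilon(b)g_b$ for $b\in\overline\Gamma_1$. Then $\sigma(r_\Gamma)\equiv r_\Gamma+g$ modulo $T_{\ge2d-2}$, and $\sigma$ is the identity on $T_{\ge3}/T_{\ge d+1}$. Since $2d-2\ge d+1$, we get $\sigma(u)\equiv u'$ modulo $T_{\ge d+1}$. Replace $u$ by $\sigma(u)$ and repeat. The composites converge, since the automorphism used at stage $d$ is the identity modulo $T_{\ge d-1}$.
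\end{proof}

\section{Lines of modules}\label{sec:lines}

\subsection{A Morita invariant}

\begin{defn}
Let $A$ be any $k$-algebra. A \emph{line of $A$-modules} consists of a field $K\supset k$, a $k$-derivation $\partial$ of $K$, and an $A\otimes_kK[z]$-module $\mathcal M$ that is free of finite rank over $K[z]$. We require that $M=\mathcal M/z\mathcal M$ have $\End_{A\otimes K}(M)=K$.

A line gives two self-extensions of $M$. The first is $\mathcal M/z^2\mathcal M$. The second is the base change of $M$ along $K\to K[\varepsilon]/(\varepsilon^2)$, $f\mapsto f+\varepsilon\,\partial f$. The line is \emph{isotropic} if the connecting map $\Ext^1_{A\otimes K}(M,M)\to\Ext^2_{A\otimes K}(M,M)$ of the second extension kills the class of the first.
\end{defn}

Thus a line is isotropic when the Yoneda product of its two classes is zero.

\begin{lem}\label{lem:invariant}
The existence of a non-isotropic line is a Morita invariant of $A$.
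\end{lem}

\begin{proof}
A Morita equivalence is tensor product with a $k$-central bimodule that is finitely generated projective on both sides. It commutes with extension of scalars. It sends $\mathcal M$ to a $K[z]$-summand of some $\mathcal M^n$, which is free. So it sends lines to lines and respects the two extensions. It also respects connecting maps.
\end{proof}

Return to $A=\Pi^\lambda_k(Q)$ or $\Lambda_k^q(Q)$. Choosing bases of the free modules $\mathcal Me_v$ describes a line by a tuple $x(z)$ over $K[z]$. Put $x=x(0)$. The two extensions have cocycles $\xi=x'(0)$ and $\eta=\partial x$, where the prime denotes $d/dz$. For $\zeta\in C^1(M,M)$ put
\[
x_\zeta=\begin{pmatrix}x&\xi&\zeta\\0&x&\eta\\0&0&x\end{pmatrix},
\]
and let $D$ be the upper right block of $\varrho(x_0)$.

\begin{lem}\label{lem:isotropic}
The line is isotropic if and only if $\tr D=0$.
\end{lem}

\begin{proof}
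Let $E$ be the extension with cocycle $\eta$. The line is isotropic exactly when the class of $\xi$ lifts to $\Ext^1(M,E)$. Since $C^0(M,E)\to C^0(M,M)$ is onto, this means that $\xi$ lifts to a cocycle $(\xi,\zeta)$, that is, $\varrho(x_\zeta)=0$ for some $\zeta$. The upper right block of $\varrho(x_\zeta)$ is $D+d^1\zeta$, and its other blocks vanish. Now apply Lemma \ref{lem:image} over $K$.
\end{proof}

\subsection{The multiplicative case}

For a possibly noncommutative local ring $\mathcal B$, the Dieudonn\'e determinant is a homomorphism
\[
\Det:\mathrm{GL}(\mathcal B)\to\mathcal B^\times/[\mathcal B^\times,\mathcal B^\times]
\]
on the stable general linear group. It kills elementary matrices and sends a diagonal matrix to the class of the product of its entries \cite[Section 2.2]{Ros}. If $1+XY$ is invertible, the two block triangular factorizations of $\left(\begin{smallmatrix}1&X\\-Y&1\end{smallmatrix}\right)$ give
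\begin{equation}\label{eq:dieudonne}
\Det(1+XY)=\Det(1+YX).
\end{equation}

\begin{prop}\label{prop:mult}
For every $Q$, $k$ and $q$, every line of $\Lambda_k^q(Q)$-modules is isotropic.
\end{prop}

\begin{proof}
Extend $\partial$ to $K(z)$ by $\partial z=0$. Let $\mathcal B$ be the set of matrices
\[
\langle f,g\rangle=\begin{pmatrix}f&f'&g\\0&f&\partial f\\0&0&f\end{pmatrix},\qquad f,g\in K(z).
\]
It is a $k$-algebra, since
\[
\langle f_1,g_1\rangle\langle f_2,g_2\rangle=\langle f_1f_2,\ f_1g_2+g_1f_2+f_1'\,\partial f_2\rangle.
\]
Write $g\hbar$ for $\langle0,g\rangle$. These elements are central and form a square-zero ideal with quotient $K(z)$, so $\mathcal B$ is local. The group commutator of two units $\langle f_1,g_1\rangle$ and $\langle f_2,g_2\rangle$ is
\[
1+\left(\frac{f_1'}{f_1}\,\frac{\partial f_2}{f_2}-\frac{f_2'}{f_2}\,\frac{\partial f_1}{f_1}\right)\hbar .
\]
For $f\in K(z)^\times$, the function $f'/f$ vanishes at $z=\infty$, and $\partial f/f$ has no pole there. Therefore
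\begin{equation}\label{eq:commutators}
[\mathcal B^\times,\mathcal B^\times]\subset\{1+g\hbar:\ g\text{ vanishes at }z=\infty\}.
\end{equation}

Let $x(z)$ describe a line, of size $\alpha$, and let $\tilde x$ be obtained by applying $\langle-,0\rangle$ to its entries. These entries lie in the subring $\mathcal B_0$ where $f,g\in K[z]$. Each $1+\tilde x_a\tilde x_{a^*}$ is invertible over $\mathcal B_0$, because it is invertible modulo the square-zero ideal $K[z]\hbar$. The relation also holds modulo this ideal. Hence
\[
q^{-1}m_Q(\tilde x)=1+D(z)\hbar
\]
for a matrix $D(z)$ with \emph{polynomial} entries. Setting $z=0$ turns $\tilde x$ into $x_0$, so $D(0)=D$.

The left side has trivial Dieudonn\'e determinant, by \eqref{eq:dieudonne} and $q^\alpha=1$. The right side is the product of the matrices $1+D_{ij}(z)\hbar E_{ij}$, where the $E_{ij}$ are matrix units. So its determinant is the class of $1+\tr D(z)\,\hbar$. By \eqref{eq:commutators}, the polynomial $\tr D(z)$ vanishes at infinity. It is therefore zero, and Lemma \ref{lem:isotropic} applies.
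\end{proof}

\subsection{The additive case}

\begin{prop}\label{prop:add}
Let $k$ be algebraically closed of characteristic $p>0$, and let $Q$ be connected and not Dynkin. For every $\lambda$ there is a non-isotropic line of $\Pi_k^\lambda(Q)$-modules.
\end{prop}

\begin{proof}
\step{1} There is a simple module whose dimension vector satisfies $(\alpha,\alpha)\le0$.

Choose an extended Dynkin subquiver. Let $\alpha$ be the least admissible positive multiple of $\delta$, which is $\delta$ or $p\delta$. For the subquiver, $g(\alpha)=1$. A decomposition of $\alpha$ into two or more admissible positive roots involves only real roots, and these have $g=0$. So (F4) gives a simple module for the subquiver, which we extend by zero. Adding arrows cannot increase $(\alpha,\alpha)$.

\step{2} Pass to a generic module.

The relation $\varrho$ is a morphism from the affine space of tuples of size $\alpha$ to the trace-zero subspace of $C^2$. Its differential at a module is $d^1$. By Lemma \ref{lem:image}, the scheme $\varrho^{-1}(0)$ is smooth on the open set of modules with endomorphism ring $k$. This set is non-empty by Step 1.

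Let $K$ be the function field of one of its components, and let $x$ be the generic point, with corresponding module $M$ over $K$. Then $\End(M)=K$. Put $Z=\ker d^1\subset C^1(M,M)$. By smoothness, $\partial\mapsto\partial x$ identifies the $k$-derivations of $K$ with the tangent space $Z$.

\step{3} Choose the line.

The space $C^1(M,M)$ carries the symplectic form
\[
\omega(\xi,\eta)=\sum_{a\in\overline Q_1}\epsilon(a)\tr(\xi_a\eta_{a^*}).
\]
From $d^1\xi=\sum\epsilon(a)(x_a\xi_{a^*}+\xi_ax_{a^*})$ we obtain $\tr\bigl((d^1\xi)\phi\bigr)=\omega(\xi,d^0\phi)$ for $\phi\in C^0$. Hence $Z^\perp=\im d^0\subset Z$. By (F1), $\dim Z/Z^\perp=2-(\alpha,\alpha)>0$.

Let $V$ be the Lagrangian subspace of those $\xi$ with $\xi_a=0$ for all $a\in Q_1$. Suppose $V\cap Z\subset Z^\perp$. Taking orthogonals gives $Z\subset V+Z^\perp$, so $Z=(V\cap Z)+Z^\perp=Z^\perp$, a contradiction. Thus there are $\xi\in V\cap Z$ and $\eta\in Z$ with $\omega(\xi,\eta)\ne0$.

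Choose $\partial$ with $\partial x=\eta$, and put $x(z)=x+z\xi$. The relation is affine-linear in the starred arrows, so $\varrho(x(z))=z\,d^1\xi=0$. We have constructed a line. For it $D=\sum\epsilon(a)\xi_a\eta_{a^*}$, so $\tr D=\omega(\xi,\eta)\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nondynkin}}

One more fact is needed, for the case where only $Q'$ is Dynkin. Much finer structural results are known for quivers with a cycle \cite{KS} and for extended Dynkin quivers \cite{Lek}. We give a direct proof, using framings and a standard substitute for reflection at an admissible vertex; compare \cite{BK}.

\begin{prop}\label{prop:infinite}
If $Q$ is connected and not Dynkin, then $\Lambda^q_k(Q)$ is infinite-dimensional for every $k$ and $q$.
\end{prop}

\begin{proof}
We may assume that $Q$ is extended Dynkin. For the one-loop quiver the relation is $1+aa^*=q(1+a^*a)$. The assignment $a\mapsto X$, $a^*\mapsto X^{-1}(Y-1)$ maps the algebra to the quantum torus with $XY=qYX$, and the image contains $k[X]$. So assume that $Q$ has no loops.

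Form $Q^\sharp$ by adding a vertex $\infty$ and an arrow from $\infty$ to a vertex $0$ of $Q$. A \emph{framed module for $q$} is a finite-dimensional $\Lambda_k^{(q,q_\infty)}(Q^\sharp)$-module $M$, for some $q_\infty$, that is generated by $M_\infty$ and has $\dim M_\infty=1$.

\step{1} For every $q$ there are framed modules of arbitrarily large dimension.

Start from $\alpha^{(0)}=1_\infty$. Any $\alpha^{(n)}$ with coordinate $1$ at $\infty$ has $(\alpha^{(n)},\delta)=-\delta_0<0$. So we can choose $v\in Q_0$ with $c=-(\alpha^{(n)},1_v)>0$, and put $\alpha^{(n+1)}=s_v\alpha^{(n)}=\alpha^{(n)}+c1_v$. We show by induction that every $q$ has a framed module of dimension vector $\alpha^{(n)}$. For $n=0$ take $q_\infty=1$.

If $q_v\ne1$, apply (F2) to a framed module for $s_vq$ of dimension vector $\alpha^{(n)}$. The equivalence preserves dimensions at $\infty$. It therefore preserves the property of having no non-zero quotient that vanishes at $\infty$, so the result is framed.

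If $q_v=1$, let $S_v$ be the one-dimensional module at $v$, and let $M$ be framed for $q$, of dimension vector $\alpha^{(n)}$. By (F1) there are $c$ linearly independent classes in $\Ext^1(M,S_v)$. They define an extension $0\to S_v^c\to M'\to M\to0$. If $M'_\infty$ generated a proper submodule, there would be a map $M'\to S_v$ that is non-zero on $S_v^c$. This would give a linear relation among the classes. Hence $M'$ is framed.

\step{2} If $\Lambda^q_k(Q)$ is finite-dimensional, then framed modules for $q$ have bounded dimension.

Let $H$ be the quotient of $L_{Q^\sharp}$ by the relations at the vertices of $Q$. It has a finite generating set $G$, and $H/(e_\infty)=\Lambda^q_k(Q)$. Choose a finite set $\mathcal S\subset H$ that contains $1$ and spans this quotient. There is a finite set $\mathcal F\subset H$ containing $1$ such that
\[
\mathcal SG\subset k\mathcal S+\sum_{f\in\mathcal F}He_\infty f.
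\]
For a framed module $M$, the span of $M_\infty\mathcal F\mathcal S$ is then stable under $G$ and contains $M_\infty$. It is therefore all of $M$, and $\dim M\le|\mathcal F||\mathcal S|$. This contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nondynkin}]
Suppose that $A=\Lambda_R^q(Q)$ and $A'=\Pi_R^\lambda(Q')$ are Morita equivalent. The two bimodules are described by non-unital homomorphisms $A\to\Mat_n(A')$ and $A'\to\Mat_{n}(A)$. The isomorphisms of their tensor products with $A$ and $A'$ are described by further matrices. Both algebras are finitely presented, so these data amount to finitely many elements satisfying finitely many equations.

Hence the parameters and the equivalence are defined over a finitely generated subring of $R$. This subring has a finite residue field. After base change we may assume that $R=k$ is algebraically closed of positive characteristic.

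If $Q'$ is not Dynkin, Propositions \ref{prop:mult} and \ref{prop:add} contradict Lemma \ref{lem:invariant}. If $Q'$ is Dynkin, then $A'$ is finite-dimensional by (F3), and hence so is $A$. Since $Q$ is then not Dynkin, this contradicts Proposition \ref{prop:infinite}.
\end{proof}

\section{Construction of isomorphisms}\label{sec:construct}

In this section $Q$ is Dynkin and $A$ is $\Pi_k^\lambda(Q)$ or $\Lambda_k^q(Q)$. Let $\Psi$ be the system of admissible roots, with base $\Delta=\{\beta_i\}_{i\in I}$ and Dynkin diagram $\Gamma$. Orient $\Gamma$ arbitrarily. The following lemma is known \cite[Theorems 1.8 and 1.9]{CBS}, \cite[Section 1]{CBK}. We include the short proof.

\begin{lem}\label{lem:simples}
The simple $A$-modules are modules $S_i$, $i\in I$, of dimension vectors $\beta_i$. They satisfy $\End_A(S_i)=k$, and $\dim\Ext^1_A(S_i,S_j)$ is the number of arrows from $i$ to $j$ in $\overline\Gamma$.
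\end{lem}

\begin{proof}
Let $\alpha$ be an element of $\Delta$, or the dimension vector of a simple module $S$. We show that it is both, and that $\End_A(S)=k$, by induction on $|\alpha|$ for all parameters at once. Since $(\alpha,\alpha)>0$, there is a vertex $v$ with $(\alpha,1_v)>0$.

Suppose $1_v\in\Psi$. Then $1_v\in\Delta$, and it is the dimension vector of a simple module $S_v$. We claim $\alpha=1_v$. If $\alpha\in\Delta$, this holds because distinct elements of a base pair non-positively. If $\alpha$ comes from $S$, it holds because (F1) gives a non-zero map between $S$ and $S_v$.

Suppose $1_v\notin\Psi$. The reflection $s_v$ permutes the positive roots other than $1_v$, so $s_v\Psi$ has base $s_v\Delta$. Since $|s_v\alpha|<|\alpha|$, we conclude by (F2) and induction.

Finally, (F1) shows that two simple modules of dimension vector $\beta_i$ are isomorphic, and that $\dim\Ext_A^1(S_i,S_j)=2\delta_{ij}-(\beta_i,\beta_j)$.
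\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Let $T$ be the completed path algebra of $\overline\Gamma$. We find a relation $u\in T$ that presents the basic algebra of $A$, and then correct it by Proposition \ref{prop:darboux}.

\step{1} Solve all equations but one for each simple module.

Choose bases of the $S_i$ adapted to the vertices, and let $x$ be the tuple of $\bigoplus S_i$. Put $C^n_{ij}=C^n(S_i,S_j)$, and choose decompositions
\[
C^1_{ij}=\im d^0\oplus W_{ij}\oplus Y_{ij},\qquad C^2_{ij}=\im d^1\oplus P_{ij},
\]
with $\ker d^1=\im d^0\oplus W_{ij}$. By Lemma \ref{lem:image} we may take $P_{ij}=0$ for $i\ne j$ and $P_{ii}=k\pi_i$, where $\pi_i$ is a diagonal matrix unit. By Lemma \ref{lem:simples}, $W_{ij}$ has a basis $(w_b)$ indexed by the arrows $b$ from $i$ to $j$ in $\overline\Gamma$.

Let $B=\bigoplus kf_i\oplus J$ be either $T$, with $J=T_{\ge1}$, or a finite-dimensional algebra with radical $J$. For a family $U=(U_{ij})$ write $U(J^n)=\bigoplus U_{ij}\otimes f_iJ^nf_j$. If $\theta\in C^1(J)$, then $x+\theta$ assigns elements of $\Mat_\Delta(B)$ to the arrows of $\overline Q$, and $\varrho(x+\theta)\in C^2(J)$. The inverses needed to evaluate $\varrho$ exist because they exist modulo $J$. For $n\geq1$, $\theta'\in C^1(J^n)$ and $\phi\in C^0(J^n)$, we have modulo $J^{n+1}$
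\begin{align}
\varrho(x+\theta+\theta')&\equiv\varrho(x+\theta)+d^1\theta',\label{eq:lin1}\\
(1+\phi)^{-1}(x+\theta)(1+\phi)&\equiv x+\theta+d^0\phi.\label{eq:lin0}
\end{align}
The map $d^1:Y\to C^2/P$ is bijective. So \eqref{eq:lin1} and induction on $n$ give the following statement.
\begin{itemize}
\item[$(*)$] For each $w\in W(J)$ there is a unique $y\in Y(J)$ with $\varrho(x+w+y)\in P(J)$.
\end{itemize}
Since $d^1w=0$, both $y$ and $\varrho(x+w+y)$ vanish modulo $J^2$.

Apply $(*)$ to $B=T$ and $w=\sum_bw_b\otimes b$, and put $\tilde x=x+w+y$. Then
\[
\varrho(\tilde x)=\sum_i\pi_i\otimes u_i,\qquad u_i\in f_iT_{\ge2}f_i .
\]
Put $u=\sum u_i$. From now on let $B$ be the quotient of $T$ by the closed ideal generated by $u$, and let $J$ be the image of $T_{\ge1}$. Then $\tilde x$ defines a homomorphism $\varphi:A\to\Mat_\Delta(B)$ preserving each $e_v$.

\step{2} The map $\varphi$ is an isomorphism.

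By (F3) and Lemma \ref{lem:simples}, $A$ is finite-dimensional with semisimple quotient $\prod\Mat_{|\beta_i|}(k)$. Lifting matrix units gives an isomorphism $\kappa:A\to\Mat_\Delta(B_0)$ that reduces to $x$, where $B_0=\bigoplus kf_i\oplus J_0$ is the basic algebra of $A$. Any two lifts of a complete set of orthogonal idempotents are conjugate under the elements congruent to $1$ modulo the radical. So we may assume that $\kappa$ preserves each $e_v$.

On arrows, $\kappa$ is then given by $x+\theta$ with $\theta\in C^1(J_0)$. Conjugating successively as in \eqref{eq:lin0}, we may assume $\theta\in(W\oplus Y)(J_0)$. Write the $W$-component of $\theta$ as $\sum w_b\otimes\psi(b)$. This defines a continuous homomorphism $\psi:T\to B_0$ fixing the $f_i$. Since $\varrho(x+\theta)=0$, the uniqueness in $(*)$ gives $x+\theta=\psi(\tilde x)$, and then $\psi(u)=0$. Hence $\psi$ factors through $B$, and $\kappa=\Mat_\Delta(\psi)\circ\varphi$. In particular $\varphi$ is injective and $\psi$ is surjective.

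The spaces $J/J^2$ and $J_0/J_0^2$ both have dimension $|\overline\Gamma_1|$. So $\psi$ induces an isomorphism $B/J^2\cong B_0/J_0^2$, and $\varphi$ is surjective modulo $J^2$. It is therefore surjective modulo every $J^n$. As $A$ is finite-dimensional, the powers of $J$ stabilize. Their intersection is zero, so $J$ is nilpotent and $\varphi$ is surjective.

\step{3} The relation $u$ is additive if $A=\Pi_k^\lambda(Q)$, and multiplicative if $A=\Lambda_k^q(Q)$.

Let $X$ be a test tuple of size $(n_i)$. Then $\tilde x(X)$ is a tuple for $\overline Q$ over $k[[z]]$, of the admissible size $\sum n_i\beta_i$. Each $\pi_i$ is a diagonal matrix unit. So, after reordering the basis, $\varrho(\tilde x(X))$ is the block sum of $u(X)$ and a zero matrix. The claim follows from \eqref{eq:trdet}.

\step{4} After rescaling arrows, $u$ has quadratic part $r_\Gamma$.

By Step 3, the quadratic part of $u$ has trace zero on all tuples over $k$. The diagram $\Gamma$ has no loops or multiple edges, so by Lemma \ref{lem:cyclic} this quadratic part is $\sum_{b\in\Gamma_1}c_b[b,b^*]$ with $c_b\in k$.

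Suppose $c_b=0$ for an arrow $b$ from $i$ to $j$. Take basis vectors $y_0,y_1,y_2$ at the vertices $i,j,i$, with $y_0b=y_1$ and $y_1b^*=y_2$, and let all other products with arrows be zero. This is a uniserial $B$-module. By Step 2 it corresponds to a non-split extension $0\to S_i\to U\to N\to0$ of $A$-modules, where $N$ is uniserial with top $S_i$ and socle $S_j$. But (F1) gives
\[
\dim\Ext_A^1(N,S_i)=1+0-(\beta_i+\beta_j,\beta_i)=0.
\]
So every $c_b$ is non-zero, and we can rescale the arrows $b^*$.

\step{5} Conclusion.

By Proposition \ref{prop:darboux}, an automorphism of $T$ sends $u$ to $r_\Gamma$, respectively to $m_\Gamma-1$. Thus $B$ is the completion of $\Pi_k(\Gamma)$, respectively of $\Lambda_k(\Gamma)$, at the ideal generated by the arrows. By (F3) and Lemma \ref{lem:simples}, these two algebras are finite-dimensional and their arrows kill every simple module. The ideal is therefore nilpotent, and completion changes nothing.
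\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:nondynkin} we may assume that both quivers are Dynkin. By Theorem \ref{thm:structure} the basic algebras are $\Lambda_k(\Gamma_q)$ and $\Pi_k(\Gamma_\lambda)$.

A Morita equivalence induces a bijection of simple modules preserving $\Ext^1$. By Lemma \ref{lem:simples}, this is an isomorphism $\Gamma_q\cong\Gamma_\lambda$. The equivalence also gives an isomorphism of basic algebras, and hence of their blocks. Theorem \ref{thm:kaplan}, applied to each component, shows that $\chr(k)$ is good for $\Gamma_q$. An isomorphism of algebras preserves the dimensions of the simple modules, which are the heights. An isomorphism fixing the vertices preserves their dimension vectors, so $\Delta_q=\Delta_\lambda$ and $\Phi_q=\Phi_\lambda$.

Conversely, identify $\Gamma_q$ and $\Gamma_\lambda$ with a single diagram $\Gamma$ for which $\chr(k)$ is good. Theorem \ref{thm:kaplan} gives $\Lambda_k(\Gamma)\cong\Pi_k(\Gamma)$ fixing each $f_i$. By Theorem \ref{thm:structure} this proves (1). If the heights agree, the two matrix algebras have the same block sizes, which proves (2). If $\Delta_q=\Delta_\lambda$, their idempotents $e_v$ agree as well, which proves (3).
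\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Matching the parameters}

Open question (2) of \cite{Kap} asks, for Dynkin $Q$, whether $\Lambda^q_k(Q)$ is isomorphic to some $\Pi^\lambda_k(Q)$ precisely when $\chr(k)$ is good for $Q$. For isomorphisms fixing the vertices, the correct criterion is as follows.

\begin{cor}
Let $Q$ be Dynkin and $k$ infinite. There is a $\lambda$ and an isomorphism $\Lambda_k^q(Q)\cong\Pi_k^\lambda(Q)$ fixing the vertices if and only if both of the following hold:
\begin{itemize}
\item[(1)] $\chr(k)$ is good for $\Gamma_q$;
\item[(2)] $\Phi_q$ contains every root whose image in $k^{Q_0}$ lies in the $k$-span of the image of $\Phi_q$.
\end{itemize}
\end{cor}

\begin{proof}
Condition (2) is necessary for $\Phi_\lambda=\Phi_q$. If it holds, then $\Phi_\lambda=\Phi_q$ for every $\lambda$ in the annihilator of $\Phi_q$ outside finitely many proper subspaces. Now use Theorem \ref{thm:main}(3).
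\end{proof}

In type A every $q$ has a matching $\lambda$, as already noted in \cite{KS}. One can take $\lambda_i=q_1\cdots q_i-q_1\cdots q_{i-1}$, which gives $\Phi_\lambda=\Phi_q$. This happens in no other type, whatever the field.

\begin{cor}\label{cor:nomatch}
Let $Q$ be of type D or E and let $k$ be any field. There is a $q$ such that $\Lambda_k^q(Q)$ is not Morita equivalent to $\Pi_k^\lambda(Q)$ for any $\lambda$.
\end{cor}

\begin{proof}
In characteristic 2 take $q=1$ and apply Theorem \ref{thm:main}(1). Otherwise choose a vertex $v$ at which the highest root has coefficient 2. Put $q_v=-1$ and $q_w=1$ for $w\ne v$. Then $\Phi_q$ spans a sublattice of index 2 in $\ZZ^{Q_0}$.

Suppose $\Gamma_\lambda\cong\Gamma_q$. The two bases have the same Gram matrix, so $\Phi_\lambda$ also spans a sublattice of index 2. Then $2\lambda=0$, so $\lambda=0$ and $\Phi_\lambda=\Phi$. This is a contradiction.
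\end{proof}

Kaplan proposes a flatness condition to exclude degenerate cases, such as zero algebras. Both implications in his question fail even for non-semisimple algebras of the same dimension as $\Pi_k(Q)$. Label $E_6$ as the chain $1,2,3,5,6$, with $4$ joined to $3$. Recall that $\dim\Pi_k(E_6)=156$.

\begin{exam}
Let $\chr(k)=0$, let $q_4=-1$, and let all other $q_v$ equal $1$. Then $\Delta_q$ consists of the $1_v$ with $v\ne4$ and the highest root, which has height 11. Hence
\[
\Lambda_k^q(E_6)\cong\Pi_k(A_5)\times\Mat_{11}(k),
\]
of dimension $35+121=156$. By the proof of Corollary \ref{cor:nomatch}, this is not Morita equivalent to any $\Pi_k^\lambda(E_6)$, although the characteristic is good.
\end{exam}

\begin{exam}
Let $k=\mathbb F_3(s,t)$, and put $q=(s,t,1,1,t^{-1},s^{-1})$ and $\lambda=(s,t,0,0,-t,-s)$. Both $\Phi_q$ and $\Phi_\lambda$ consist of the roots with $\alpha_1=\alpha_6$ and $\alpha_2=\alpha_5$. This system has type $D_4$. Its central vertex is $1_4$, and its outer vertices are
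\[
1_3,\qquad 1_2+1_3+1_5,\qquad 1_1+1_2+1_3+1_5+1_6,
\]
of heights $1,3,5$. Since $3$ is good for $D_4$, we get $\Lambda_k^q(E_6)\cong\Pi_k^\lambda(E_6)$, although $3$ is bad for $E_6$. The matrix $(\dim f_i\Pi_k(D_4)f_j)$ is twice the inverse of the Cartan matrix of the root system $D_4$. Theorem \ref{thm:structure} therefore gives the dimension
\[
4+4(1+3+5)+2(1+9+25)+2(3+5+15)=156.
\]
\end{exam}

\subsection{Ginzburg dg-algebras}

The additive and multiplicative Ginzburg dg-algebras of \cite[Section 6.1]{Kap} are obtained by freely adjoining, at each vertex, a generator of degree $-1$ whose differential is the relation there. The same definition makes sense for any parameters.

\begin{cor}
Let $Q$ be connected and not Dynkin. Over any non-zero commutative ring and for any parameters, the additive and multiplicative Ginzburg dg-algebras of $Q$ are not quasi-isomorphic.
\end{cor}

\begin{proof}
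Their zeroth homology algebras are $\Pi_R^\lambda(Q)$ and $\Lambda_R^q(Q)$, which are not isomorphic by Theorem \ref{thm:nondynkin}.
\end{proof}

\end{document}
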